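# Exact hypergraphic representation for adaptive quantum circuits

Claude

*Autonomous unpublished manuscript*

*Abstract*—Adaptive quantum circuits choose their gates during execution, so a compiler that distributes them over several quantum processing units (QPUs) cannot know which entanglement will be reused. The existing hypergraph representation of these circuits supports a partitioning heuristic, but it does not determine the communication cost. This paper replaces hyperedges with binary subspaces and proves that the resulting cut is exact. On two QPUs, or on any tree network, we give a runtime that sees one instruction at a time and consumes exactly the cut value in Bell pairs, on every link and in every run. No protocol that calls the non-Clifford gates and measurements as black boxes at the same QPUs uses fewer, even if it knows every branch in advance. Given the location of the qubits, a polynomial-time algorithm places the remaining operations. The combined method is optimal on trees, within a factor $2-2/k$ on $k$ fully connected QPUs, and within $O(\log k)$ on any network. We also give a variant with bounded memory.

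## I. INTRODUCTION

Networks of QPUs can run circuits that are too large for one device. Operations between QPUs consume Bell pairs, or ebits, which are much more expensive than local gates. Compilers for static circuits reduce this cost by looking ahead and serving many gates with one ebit.

Adaptive circuits remove the look-ahead. Their IF and WHILE instructions depend on intermediate measurements, so entanglement must be spent before the gates that might reuse it are known. This paper shows that, on tree networks, the missing knowledge costs no ebits.

### A. Background and motivation

Cambiucci, Silveira and Ruggiero [1] represent an adaptive circuit by conditional, measurement and grouped hyperedges, and partition it with an extension of the Fiduccia–Mattheyses heuristic [2]. Their weights estimate communication, with no proven relation to the number of ebits required. We seek a cut that is both achievable at run time and a lower bound for other protocols. Obtaining one requires QPUs to share arbitrary Pauli observables, such as parities, rather than individual qubits.

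### B. Related works

Most distribution methods use linked copies created by cat-entanglement [3][4]. Andrés-Martínez and Heunen [5] express their cost as a hypergraph cut, and later work adds embedding [6] and state teleportation [7]. With qubit locations fixed, Sundaram, Gupta and Ramakrishnan [8] find the best copies when each gate runs at the QPU of one of its operands. They obtain an $O(\log g)$ approximation for $g$ gates when it may run elsewhere, a case that Cha and Lee [9] solve by integer programming. These methods take a static circuit as input.

Rank formulas for entanglement are known for stabilizer and graph states [10][11], and have been used to partition graph states [12][13]. Exact costs are known for preparing a given state on a tree [14] and for two-party stabilizer measurements [15]. Laakkonen [16] resynthesizes Clifford circuits for networks. The closest result is by Matsui et al. [17]. With two auxiliary qubits per QPU, they implement a known bipartite Clifford unitary optimally, and a Clifford+$T$ unitary with $t$ $T$ gates within $2t$ ebits of the optimum.

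We borrow the deferral of Clifford gates from Pauli-based computation [18], whose distribution is studied in [19]. Our probe state is a version of the Choi state of a quantum comb [20]. For a run known in advance, one could prepare this state and teleport the computation through it [14][21]. The main new step is to reach the same cost without knowing the run.

### C. Paper organization

Section II defines the model. Section III gives the representation, the algorithms and their guarantees, followed by an example and a comparison. Section IV evaluates circuit families analytically and proves the theorems. Section V discusses limitations and future work.

## II. ADAPTIVE QUANTUM CIRCUITS

### A. Static versus adaptive quantum circuits

An adaptive circuit on $n$ qubits is a classical program that issues instructions one at a time and may consult earlier measurement outcomes. The instruction sequence of one execution is a *run* $r$. We assume that the program halts with probability one, and write $p_r$ for the probability of $r$. A static circuit has a single run.

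There are two kinds of instructions:

- *Clifford gates*, such as H, CZ, CNOT and SWAP.
- *Boxes*, which are all other operations. A box has the *port* $Z_q$ for each qubit $q$ on which it acts diagonally, and the ports $Z_q,X_q$ for each other qubit it touches.

The Kraus operators of a box lie in the algebra generated by its ports. A $Z$ rotation or a computational-basis measurement has one port. A controlled phase CP($\theta$) has ports $Z_q,Z_{q'}$. A reset or a general single-qubit gate has ports $Z_q,X_q$.

The vertex set $V$ consists of the qubits and the box instructions of the program. A *placement* $\pi$ assigns each vertex to one of $k$ QPUs. Qubit $q$ is supplied and returned at its *home* $\pi(q)$, and box $v$ is executed at $\pi(v)$.

### B. Challenges for optimization and circuit partitioning

A protocol for $r$ and $\pi$ implements the run exactly on every input. It uses local operations and classical communication (LOCC), together with a prescribed number of ebits for each pair of QPUs. We call it *black-box* if two conditions hold:

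- Each occurrence of a box $v$ is executed by one call to a device at $\pi(v)$.
- The protocol remains correct when the calls are replaced by any operations with the same ports. These may also act on private registers at their QPUs.

Such a protocol may know $r$ in advance and have unlimited memory. The class includes state teleportation, gate teleportation, gate grouping and any resynthesis of the Clifford gates.

An important subclass consists of *linked-copy schedules* [5][8]. A *segment* of a qubit is a maximal interval with no non-diagonal operation on it. Qubits stay at home. One ebit creates a computational-basis copy at another QPU, and the copy is dissolved for free by the end of the segment. A CZ or CP gate runs at a QPU that holds both operands or their copies.

On two QPUs, the best such schedule is a minimum vertex cover of the bipartite graph whose vertices are segments and whose edges are non-local gates [8]. A runtime that serves each gate on arrival therefore faces online vertex cover. Tang and Zhang [22] prove that no algorithm for that problem, even a randomized one on bipartite graphs, has competitive ratio below 2. Section III-D shows that a gap remains when gates may be postponed.

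## III. HYPERGRAPHIC REPRESENTATION

### A. Hypergraphic representation for static circuits

Take an ordinary hypergraph, and give each vertex $v$ the binary space $U_v$ spanned by the unit vectors of its hyperedges. Write $U_S=\sum_{v\in S}U_v$. The number of hyperedges cut by $S$ is then $\dim(U_S\cap U_{V\setminus S})$. A *subspace hypergraph* keeps this formula and allows arbitrary subspaces $U_v$. Algorithm 1 builds one from a run.

*Algorithm 1. Translating a run into a subspace hypergraph.*

```
01 Algorithm RunToSubspaceHypergraph(r):
02   for each qubit q:
03     create a leg owned by q, in a Bell pair with q
04   for each instruction g of r, in order:
05     if g is a Clifford gate: apply g
06     else for each port P of g (Z_q before X_q):
07       create a leg owned by g, in state |+>
08       apply P, controlled on that leg
09   declare each qubit q to be a leg owned by q
10   Γ = binary check matrix of the resulting state Ψ_r
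11   return U_v = span of the columns of Γ for the legs of v
```

A *leg* is a qubit of the *probe state* $\Psi_r$. Legs record the inputs (lines 2–3), the ports (lines 6–8) and the outputs (line 9). Lines 7–8 are the *probe* of a port. All operations are Clifford, so the algorithm is a polynomial-time classical computation. The cut of $S\subseteq V$ is

$$\rho_r(S)=\tfrac12\dim\,(U_S\cap U_{V\setminus S}).\qquad(1)$$

Section IV-A shows that this is the entanglement entropy of the legs owned by $S$.

### B. Hypergraphic representation for adaptive circuits

An adaptive circuit is represented by the subspace hypergraphs of its runs, weighted by probability:

$$F(S)=\sum_r p_r\,\rho_r(S).\qquad(2)$$

Each term depends on a complete run. We now give a runtime that attains it without look-ahead, on a tree $T$ of QPUs.

The runtime stores the $n$ logical qubits in a stabilizer code. A *representative* of a logical Pauli operator is a physical Pauli operator that implements it on the code. A table holds one for each $X_q$ and $Z_q$, and extends to products.

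The stabilizer group is generated by *ties*. A tie on the link $xy$ is an operator $a\otimes b$ whose *halves* $a$ and $b$ are Hermitian Pauli operators at $x$ and $y$. Two moves change the code.

- *Copy* takes a Hermitian Pauli operator $R$ at one QPU and a new qubit $c$ at a neighbor. It applies
$$W=\tfrac12(I+R)\otimes|0\rangle_c+\tfrac12(I-R)\otimes|1\rangle_c$$
and creates the tie $R\otimes Z_c$. This is the cat-entangler [3][4] conjugated by a local Clifford gate, so it costs one ebit.
- *Uncopy* inverts $W$. It measures $X_c$, applies $R$ if the outcome is $-1$, and discards $c$. It costs no ebit.

Table entries are carried through these moves by

$$WP=\begin{cases}PW&\text{if }PR=RP,\\(P\otimes X_c)W&\text{if }PR=-RP.\end{cases}\qquad(3)$$

To carry a representative through Uncopy, multiply it by the tie if it acts on $c$ as $Z$ or $Y$. Then delete its factor on $c$.

*Algorithm 2. Executing an adaptive circuit on a tree of QPUs.*

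```
01 Algorithm ExecuteAdaptiveCircuit(circuit, π, T):
02   start with no ties and each input qubit at its home
03   for each instruction g, when it is issued:
04     if g is a Clifford gate C:
05       new table(P) = old table(C†PC), for all P = X_q, Z_q
06     else:
07       for each port P of g: Fetch(P, π(g))
08       call the box at π(g) on the fetched representatives
09   for each qubit q: Fetch(Z_q, π(q)); Fetch(X_q, π(q))
10   decode the outputs with local Clifford gates

11 Procedure Fetch(Q, w):
12   L = table(Q)
13   for each QPU x ≠ w, farthest from w first:
14     y = neighbor of x toward w;  R = factor of L at x
15     if ±R is a product of x-halves of ties on xy:       // Reuse
16       multiply L by those ties (none if R = I)
17     else if R anticommutes with the x-half a
               of a tie a⊗b on xy:                         // Release
18       multiply by a⊗b every other tie on xy
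               whose x-half anticommutes with R
19       apply a Clifford gate at x that takes a to Z_c
               and R to X_c, for some qubit c at x
20       Uncopy c; drop this tie; delete X_c from L
21     else:                                               // Share
22       Copy R to y; multiply L by the new tie
23   table(Q) = L
```

Clifford instructions change only the table (lines 4–5). Before a box is called, its ports are fetched to its QPU (lines 7–8), and the outputs are brought home in the same way (lines 9–10). A fetch moves an operator toward its destination one link at a time. Each step reuses ties (lines 15–16), releases a tie (lines 17–20), or shares a new observable (lines 21–22). Only the last case consumes an ebit.

**Theorem 1.** *Fix a tree $T$ and a placement $\pi$. For each link $e$, let $S_e$ be the set of vertices placed on one side of $e$. On every run $r$:*

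1. *Algorithm 2 is exact and consumes exactly $\rho_r(S_e)$ ebits on each link $e$. Its classical work per instruction is polynomial in $n$ and $k$.*
2. *Every black-box protocol for $r$ and $\pi$ consumes at least $\rho_r(S_e)$ ebits between the two sides of $e$.*

Thus $F(S_e)$ is the minimum expected cost of link $e$, and one runtime attains all these minima together. The runtime does not use the probabilities $p_r$.

As in [5][8], Theorem 1 places no limit on the memory used for copies. To limit it, fix an integer $\beta$ and divide the run into consecutive pieces. Let $V_i$ be the set of vertices placed at QPU $i$. After each instruction, compute $\sigma=\sum_i\rho(V_i)$ for the current piece, regarded as a run. When $\sigma\ge2\beta$, execute lines 9–10 and begin a new piece. This adapts the flush-when-full rule from paging, with a resource-augmented analysis in the manner of [23].

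**Theorem 2.** *Consider $k$ fully connected QPUs and a circuit of CZ gates, CP boxes, and single-qubit operations placed at home. Suppose that run $r$ has a linked-copy schedule, in program order and with placement $\pi$, that uses $K$ ebits and at most $h$ copies at a time. For $\beta>h$, the flushing runtime on a star with a uniformly random center uses at most*

$$\Big(2-\frac2k\Big)\frac{\beta}{\beta-h}\,K$$

*ebits in expectation. Besides its home qubits and one communication qubit, each leaf stores at most $\beta+1$ qubits, and the center at most $2\beta+3$. For $k=2$, the ebit bound is deterministic and both QPUs satisfy the leaf bound.*

### C. Hypergraphic partitioning algorithm for adaptive quantum circuits

Let $V_0\subseteq V$ be a set of *pinned* vertices, containing all qubits, with a given placement $\pi_0$. Pinning the single-qubit boxes at home and leaving the CP gates free gives the setting of [8][9]. Algorithm 3 places the free vertices. It applies the isolating-cut idea of [24] to $F$.

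*Algorithm 3. Partitioning the subspace hypergraph.*

```
01 Algorithm SubspacePartitioning(F, π0, T):
02   root T at any QPU
03   for each link e:
04     D_e = pinned vertices placed below e
05     M_e = smallest minimizer of F(S) with S ∩ V0 = D_e
06   for each free vertex v:
07     place v at the lower end of the deepest link e
           with v in M_e, or at the root if there is none
08   return the placement
```

Each link is optimized separately (lines 3–5). The solutions turn out to be compatible, and lines 6–7 combine them.

Let $d(x,y)$ be the price of an ebit between $x$ and $y$, given by shortest paths in the network. Price each link of $T$ by $d$, and let $d_T$ be the resulting tree distance. Let OPT be the least expected price over all placements extending $\pi_0$ and all black-box protocols, with the protocol chosen separately for each run.

**Theorem 3.** *Suppose that $F$ is given by a finite list of runs with rational weights. Algorithm 3 takes polynomial time and minimizes $F(S_e)$ on all links simultaneously. If $T$ is random and $\mathbb E\,d_T(x,y)\le\alpha\,d(x,y)$ for all $x,y$, then Algorithms 2 and 3 have expected price at most $\alpha\cdot\mathrm{OPT}$. One can take:*

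- *$\alpha=1$ for two QPUs or any tree network;*
- *$\alpha=2-2/k$ for a fully connected network or a ring with unit prices;*
- *$\alpha=O(\log k)$ for any connected network.*

When the runs are too numerous to list, they can be sampled. Suppose that $\rho_r(S)\le\rho_{\max}$ always. By Hoeffding's inequality and a union bound, $\lceil\rho_{\max}^2(|V|\ln2+\ln(2/\delta))/(2\varepsilon^2)\rceil$ independent runs estimate every $F(S)$ within $\varepsilon$, with probability at least $1-\delta$. Each link is then within $2\varepsilon$ of its optimum.

### D. Example illustration

Place $q_0$ at one QPU and $q_1,q_2$ at the other. Let $G$ and $G'$ be general boxes at the home of $q_0$, where $G$ ends with a measurement whose outcome $m$ is a fair bit.

```
CZ(q0,q1); CZ(q0,q2); m = G(q0)
if m == 1:  CZ(q0,q1); G'(q0); CZ(q0,q2)
```

- Charging one ebit per cut gate, weighted by probability as in [1], gives 3.
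- A linked-copy runtime must serve the first two gates before $G$. If it copies $q_1$ and $q_2$, it pays 2. Otherwise it must copy $q_0$, and pays at least 1 when $m=0$ and 3 when $m=1$. Its mean is at least 2.
- Algorithm 2 first fetches $X_0$, represented by $X_0Z_1Z_2$, by sharing the parity $Z_1Z_2$. If $m=1$, it next shares $Z_1$, after which $Z_2=(Z_1Z_2)Z_1$ is free. Bringing $X_1$ and $X_2$ home only releases ties. The costs are 1 and 2, with mean $3/2$.

The parity serves the short branch with one ebit and also supplies half of what the long branch needs.

### E. Comparison between static and adaptive approaches

*Table 1. Guarantees for given qubit homes.*

| Method | Circuits | Guarantee on ebits |
|---|---|---|
| Extended hypergraph [1] | Adaptive | None |
| Linked copies [8] | Static | Best linked-copy schedule for $k=2$; factor $O(\log g)$ in general |
| Linked copies chosen on arrival [22] | Adaptive, $k=2$ | Factor 2 from the best linked-copy schedule, which is tight |
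| Matsui et al. [17] | Static Clifford+$T$, $k=2$ | Within $2t$ of any exact protocol, with constant extra memory |
| This paper | Adaptive, any gates | Best black-box protocol on trees; factor $2-2/k$ when fully connected |

Linked-copy schedules are black-box protocols. On two QPUs and for the same placement, Algorithm 2 therefore never uses more ebits than the best schedule chosen with hindsight. For static circuits on fully connected QPUs, Theorem 3 replaces the logarithmic guarantee by a constant, measured against a larger class of protocols. The same constant appears in classical multiway partitioning [24][25].

## IV. PROOFS AND RESULTS

### A. Methodology

The evaluation is analytical, and no experiments or simulations are reported. We use the following result of [10]. In a pure stabilizer state, let a subsystem $A$ have $N(A)$ qubits, and let the stabilizers supported on $A$ form a group of dimension $s(A)$. Then the entanglement entropy of $A$ is

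$$E(A)=N(A)-s(A),\qquad(4)$$

and the Schmidt rank is $2^{E(A)}$.

Suppose that $\Psi_r$ has $N$ legs, and identify $S$ with the legs it owns. Restricting stabilizers to $S$ has a kernel of dimension $s(V\setminus S)$, so $\dim U_S=N-s(V\setminus S)$. Since $\dim U_V=N$,

$$\dim(U_S\cap U_{V\setminus S})=N-s(S)-s(V\setminus S)=2E(S).$$

Hence $\rho_r(S)=E(S)$. By purity and strong subadditivity, $\rho_r$ and $F$ are symmetric and submodular.

**Lemma 1.** *Let $S$ be the set of vertices placed on a set $A$ of QPUs. Every black-box protocol for $r$ uses at least $\rho_r(S)$ ebits between $A$ and its complement.*

*Proof.* Supply each input as half of a local Bell pair. Replace every box by the probes of its ports, keeping the legs in private registers. The protocol then prepares $\Psi_r$ by LOCC, with each leg at the QPU of its owner. If $K$ ebits cross the cut, the initial Schmidt rank is $2^K$. LOCC cannot increase it, and the final rank is $2^{\rho_r(S)}$. ∎

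### B. Benchmark circuits

For the gate set of [5][8], the cut has a simple form.

**Lemma 2.** *Suppose that a run consists of CZ gates and single-qubit boxes placed at home, on two QPUs. Let $\Lambda_{uv}$ count, modulo 2, the CZ gates between segment $u$ of the first QPU and segment $v$ of the second. Then the cut equals $\operatorname{rank}_{\mathbb F_2}\Lambda$.*

*Proof.* After a Hadamard gate on its leg, the probe of $Z_q$ copies the bit $z$ of $q$ onto that leg. The two probes of a general box, followed by this Hadamard gate and a CNOT between their legs, map $|z\rangle$ to

$$2^{-1/2}\sum_{z'}|z\rangle|z'\rangle\,|z'\rangle_q .$$

Up to local unitaries, $\Psi_r$ is therefore a superposition over one bit $z_u$ per segment. Each bit is repeated on legs at the home of its qubit, and each CZ gate contributes a phase $(-1)^{z_uz_v}$. Removing the repetitions locally leaves the graph state of the segments. Its entanglement is the binary rank of its biadjacency matrix across the cut [11]. ∎

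Two families illustrate the formula.

- *Dense loop.* The body of a WHILE loop applies CZ to all pairs of $n$ qubits, and then a general box to each qubit. For an equal split, an iteration has $n^2/4$ cut gates, and the best linked-copy schedule uses $n/2$ ebits. Its block of $\Lambda$ is all ones, so Algorithm 2 uses one ebit per iteration. The improvement is unbounded.
- *Isolated gates.* Given a graph, apply one CZ per edge, each followed by general boxes on both operands. The cut equals the number of cut edges. Choosing *balanced* homes therefore contains minimum bisection and remains NP-hard. A search such as that of [1][2] can use $F$ to compute exact gains.

### C. Proofs of the theorems

We maintain the following invariant.

**(I)** The ties generate the stabilizer group, and all their halves commute with one another. On each link, the halves at either end are independent up to signs.

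Under (I), *a nonempty product of distinct ties acts nontrivially on at least two QPUs*. Indeed, the links it uses form a forest with at least two leaves. At each leaf it is a nonempty product of independent halves.

For a side $A$ of a link, let $\mathcal L(A)$ be the binary space of logical Pauli operators that have a representative supported on $A$.

**Lemma 3.** *Consider the step of* Fetch$(Q,w)$ *on the link $e=xy$, with sides $A\ni x$ and $B\ni w$.*

1. *The step preserves (I) and leaves $L$ supported on $B$.*
2. *A representative $P$ supported on one QPU $u$ stays on $u$ if $u=w$ or if $P$ commutes with $L$.*
3. *The space $\mathcal L(A)$ gains no element, and the new $\mathcal L(B)$ lies in the span of the old one and $Q$. For the sides of other links, $\mathcal L$ is unchanged.*

*Proof.* (1) A step changes $L$ only at the ends of its link. By induction, $L$ is therefore trivial on $A\setminus\{x\}$. Since $L$ commutes with all ties, $R$ commutes with the $x$-halves on all links other than $e$.

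Reuse changes no tie. In Share, $R$ commutes with all halves and is independent of the $x$-halves on $e$, so adding $R\otimes Z_c$ preserves (I). In Release, after line 18, every half at $x$ other than that of the selected tie commutes with both $a$ and $R$. These halves avoid $c$ after line 19, so the other ties survive Uncopy. All three cases remove the factor of $L$ at $x$.

(2) Reuse does not affect $P$. Share changes $P$ only if it anticommutes with $R$. This requires that $u=x\ne w$ and that $P$ anticommute with $L$.

In Release, $P$ is unaffected if $u\ne x$. If $u=x$, then $P$ commutes with $R$ by hypothesis, and with $a$ because it commutes with the tie. It therefore avoids $c$ and stays at $x$.

(3) For another link, $x$ and $y$ lie on the same side. Carrying an operator through the step, in either direction, changes it only on these two QPUs, and not at all if it avoids both. This proves the last claim. For $e$, Reuse changes nothing. In the other two cases, let $P$ be a representative after the step.

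In Share, if $P$ is on $A$, it avoids $c$ and was already a representative. If $P$ is on $B$, it commutes with the new tie and so acts on $c$ as $I$ or $Z$. The new $L$ is on $B$ and acts on $c$ as $Z$. Thus $P$ or $PL$ avoids $c$ and is an old representative on $B$.

In Release, the old code arises from the new one by copying $b$ to $c$ and undoing line 19. By (3), $P$ is carried back within its side whenever it commutes with $b$. This always holds if $P$ is on $A$. The new $L$ is on $B$ and anticommutes with $b$, because $R$ anticommutes with $a$. If $P$ is on $B$, then $P$ or $PL$ commutes with $b$ and is an old representative on $B$. ∎

**Proof of Theorem 1.** The second statement is Lemma 1. We prove the first in four parts.

*Correctness.* The moves preserve the encoded state. By Lemma 3, after line 7 all ports of the box have representatives at its QPU. They are independent and have the commutation relations of the ports. A local Clifford gate therefore maps them to the corresponding $Z$ and $X$ operators of physical qubits. Line 8 applies this gate, calls the device, and undoes the gate. The Kraus operators of the box lie in the algebra of its ports, so this implements the box on the code.

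In line 9, operators with different homes commute. By Lemma 3(2), every $X_q$ and $Z_q$ ends with a representative at home. A half of a remaining tie would commute with these single-QPU representatives and with all ties. Up to sign, it would be a nontrivial stabilizer on one QPU, which is impossible. No ties remain, and line 10 recovers the outputs.

*Classical work.* The halves at one end of a link represent independent commuting logical operators. Each link thus has at most $n$ ties, and there are at most $kn$ physical qubits. Every step is binary linear algebra of this size.

*Witnesses.* The steps taken depend only on $r$, $\pi$ and $T$, and not on the quantum state. We may therefore count them in the following process. Supply the inputs as halves of local Bell pairs, omit line 8, and follow every Fetch$(Q,w)$ by a probe of $L$ with a new leg at $w$.

Between steps, the physical qubits and the legs are in a pure stabilizer state. It is initially a product across QPUs. At the end it is $\Psi_r$ up to local isometries, namely the extra probes from line 9. Its entanglement across $e$ therefore goes from 0 to $\rho_r(S_e)$.

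Call a Pauli operator $\hat P$ on the legs of a side a *witness* for $P$ if $P\otimes\hat P$ stabilizes the state up to sign. The logical operators with a witness on a given side form a linear space. We claim that, between fetches, every element of $\mathcal L(A)$ has a witness on $A$, for every side $A$.

The input Bell pairs give the initial witnesses, and line 5 changes nothing physical. Consider a fetch of $Q$ to $w$, followed by its probe with leg $\ell$.

- On a side not containing $w$, $\mathcal L$ gains no element, by Lemma 3(3). Its representatives and their witnesses are supported away from the probe, so the witnesses remain valid.
- On a side containing $w$, $\mathcal L$ lies in the span of its old elements and $Q$. An old witness remains valid after multiplication by $Z_\ell$ if necessary. The probe creates the stabilizer $L\otimes X_\ell$, so $X_\ell$ is a witness for $Q$.

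This proves the claim. It also holds throughout a fetch for the sides not containing $w$, since the moves preserve the logical state.

*Counting.* Fix a link $e$. Probes and steps on other links are isometries, or their inverses, within one side. They do not change the entanglement across $e$. Consider a step on $e$, with sides $A\ni x$ and $B\ni w$, each now including its legs. Reuse does not change the state.

For the other cases we use a consequence of (3). When an observable is copied out of a side, the new stabilizers supported on that side are exactly the old ones supported there that commute with the observable. Indeed, a new stabilizer on that side must commute with the new tie, and hence with the observable.

In Share, $R$ is not, up to phase, a product of restrictions of ties to $A$. Such a product would consist of $x$-halves on $e$ times a product of ties inside $A$. The second factor would be supported on $x$ alone and would thus be empty, so Reuse would have applied.

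By nondegeneracy of the symplectic form, some Pauli operator $P$ on the physical qubits of $A$ then commutes with all ties and anticommutes with $R$. It represents an element of $\mathcal L(A)$. Together with its witness, it gives a stabilizer on $A$ that anticommutes with $R$. Copying $R$ therefore lowers $s(A)$ by exactly one and leaves $N(A)$ unchanged. By (4), the entanglement rises by one.

In Release, the half $a$ commutes with all ties, so it has a witness $\hat a$ on $A$. Multiplying by the tie shows that $b\otimes\hat a$ is a stabilizer up to sign. It avoids $c$, so it remains one after the step. Every stabilizer on $B$ after the step consequently commutes with $b$. The earlier state arises by copying $b$ out of $B$, so $s(B)$ is unchanged. So is $N(B)$, and hence so is the entanglement.

The entanglement across $e$ thus always equals the number of Share steps made on $e$. Each uses one ebit, and the final value is $\rho_r(S_e)$. ∎

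**Proof of Theorem 2.** Appending an instruction changes the probe state of a piece by local isometries and at most two non-local CZ gates. Each such gate changes at most two terms of $\sigma$, by at most one each. Every piece therefore has $\sigma\le2\beta+3$. Purity and subadditivity give $\rho(V_i)\le\sum_{j\ne i}\rho(V_j)$, so $\rho(V_i)\le\lfloor\sigma/2\rfloor\le\beta+1$.

By Theorem 1, the link of leaf $i$ uses $\rho(V_i)$ ebits in the piece. Each ebit adds one stored qubit, and no extra qubits survive the piece. This proves the memory bounds.

Let the pieces have values $\sigma_1,\dots,\sigma_J$, with sum $\Sigma$. They do not depend on the center. Suppose that the given schedule spends $K_j$ ebits during piece $j$. Recreate the copies alive at the start of that piece, follow the schedule, and dissolve all copies at its end. This is a black-box protocol for the piece. It uses at most $K_j+h$ ebits, and only $K_1$ when $j=1$.

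Each ebit crosses two of the $k$ single-QPU cuts, so Lemma 1 gives $\Sigma\le2K+2h(J-1)$. All pieces but the last have $\sigma_j\ge2\beta$, so $J-1\le\Sigma/(2\beta)$. Hence $\Sigma\le2K\beta/(\beta-h)$. Each QPU is a leaf with probability $1-1/k$, so the expected cost is $(1-1/k)\Sigma$. ∎

**Proof of Theorem 3.** A submodular function with a polynomial-time evaluation oracle can be minimized in polynomial time [26]. Its minimizers are closed under intersection, so $M_e$ is well defined. A free vertex belongs to $M_e$ exactly when forbidding it raises the minimum. Line 5 therefore takes polynomial time.

Suppose that link $f$ lies below $e$. Then $M_e\cap M_f$ is feasible for $f$, and $M_e\cup M_f$ is feasible for $e$. Submodularity gives

$$F(M_e\cap M_f)+F(M_e\cup M_f)\le F(M_f)+F(M_e).$$

The intersection is thus a minimizer for $f$, and $M_f\subseteq M_e$.

Suppose instead that neither link lies below the other. Then $M_e\setminus M_f$ is feasible for $e$, and $M_f\setminus M_e$ is feasible for $f$. Submodularity applied to $M_e$ and $V\setminus M_f$, together with symmetry, gives

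$$F(M_e\setminus M_f)+F(M_f\setminus M_e)\le F(M_e)+F(M_f).$$

Both differences are thus minimizers, and $M_e\cap M_f=\emptyset$.

It follows that the links $e$ with $v\in M_e$ form a path from the root. After line 7, the set placed below each $e$ is exactly $M_e$. This proves simultaneous optimality.

Now take a placement and protocols attaining OPT, with expected ebit counts $K_{xy}$. Let $S_e^*$ be the set they place below $e$. By Theorem 1 and Lemma 1, our price on $T$ is

$$\sum_e d(e)F(M_e)\le\sum_e d(e)F(S_e^*)\le\sum_e d(e)\sum_{\substack{\{x,y\}\text{ separated}\\ \text{by }e}}K_{xy}=\sum_{\{x,y\}}K_{xy}\,d_T(x,y).$$

Its expectation over $T$ is at most $\alpha\cdot\mathrm{OPT}$. It remains to choose $T$.

- For a tree network, take the network itself.
- For a fully connected network, take a star with a random center. A pair has distance 1 with probability $2/k$ and distance 2 otherwise.
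- For a ring, delete a random link. Adjacent QPUs have expected distance $(1-1/k)+(k-1)/k=2-2/k$, and other pairs follow by the triangle inequality.
- Every $k$-point metric has an efficiently samplable distribution over trees on the same points with expected stretch $O(\log k)$ [27][28]. ∎

## V. DISCUSSIONS AND CONCLUSIONS

For a given placement on a tree network, an adaptive circuit costs exactly what its runs would cost if they were known in advance. Algorithm 2 spends an ebit only when doing so raises the entanglement of the probed computation, and no later instruction lowers it.

The optimality is relative to black-box protocols. A compiler that uses the contents of the boxes, for example by cancelling inverse rotations, can do better, and such simplifications should be applied first. We count only ebits. The additional local Clifford gates, the latency and the noise are not modeled.

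### A. Contributions and future work

This paper replaces the heuristic weights of [1] with an exact cut, a runtime that attains it without look-ahead, and a partitioning algorithm with proven guarantees for given qubit homes.

Three questions remain open. We do not know whether the factor $2-2/k$ can be improved for $k\ge3$. Theorem 2 compares bounded-memory execution only with linked-copy schedules, so the exact cost under a memory limit, also raised in [17], is undetermined. Finally, we give no approximation guarantee for the balanced choice of homes.
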